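\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\emu}{\mathbf{e}_{\mu}}
\newcommand{\Mp}{{\rm Mp}_2}
\newcommand{\MF}{\mathcal{M}^{!}}
\newcommand{\DL}{\mathcal{D}_{L}}
\newcommand{\DM}{\mathcal{D}_{M}}
\newcommand{\DF}{\mathcal{D}_{M/F}}
\newcommand{\pull}{\uparrow_{L}^{L'}}
\newcommand{\tr}{\operatorname{tr}}
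\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Quasi-pullback to special subvarieties]{Quasi-pullback of Borcherds products to special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma computed the quasi-pullback of a Borcherds product to the subdomain defined by a rational subspace.
We extend his formula to all special subvarieties of positive dimension,
where it produces Bruinier's Borcherds products over totally real fields.
We also prove a converse: up to finite index, every Borcherds product over a totally real field
is the quasi-pullback of a classical one.
\end{abstract}

\maketitle

\section{Introduction}

Fix an even lattice $L$ of signature $(2,b)$, with symmetric domain $\DL$.
To a weakly holomorphic modular form $f$ for the Weil representation $\rho_L$,
Borcherds \cite{Bo95}, \cite{Bo98} attached a meromorphic modular form $\Psi_L(f)$ on $\DL$.
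To restrict it to a subdomain $\mathcal{D}$, one first divides by the linear equations
of those components of its divisor which contain $\mathcal{D}$.
The result is the \textit{quasi-pullback} $\Psi_L(f)||_{\mathcal{D}}$ (\cite{Bo95}, \cite{BKPS}).
Throughout this paper, modular forms on such domains are taken up to a nonzero constant factor.

Let $M\subset L$ be a sublattice of signature $(2,\ast)$, and put
$K(-1)=M^{\perp}\cap L$ and $L'=M\oplus K(-1)$.
Under a condition on the Witt index of $M$, Ma \cite{Ma19} proved that
\begin{equation}\label{eqn:Ma}
\Psi_L(f)||_{\DM}=\Psi_M(\langle f{\pull},\Theta_K\rangle),
\end{equation}
where the bracket is contraction with the theta series of $K$.
This has been developed in several ways.
\begin{itemize}
\item Zemel \cite{Ze} removed the Witt index condition and treated more general theta lifts.
\item Williams \cite{Wi} computed the higher pullbacks of additive lifts.
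\item Ma studied the kernel of the contraction \cite{Ma20},
and determined the constant up to sign for ordinary restrictions in weight $0$ \cite{Ma26}.
\end{itemize}
These results concern subdomains cut out by rational subspaces.
There are other special subvarieties, and our purpose is to compute the quasi-pullback to all of them
and to determine how large its image is.

Let $F$ be a totally real field of degree $d$, with ring of integers $\OO$ and different $\dd$.
We say that $M$ has \textit{real multiplication} by $F$ if the following holds.
\begin{itemize}
\item $M$ is an $\OO$-module of rank $m\geq3$, with $(ax,y)=(x,ay)$ and $(ax,x)\in2\Z$
for $a\in\OO$ and $x,y\in M$.
\item In the decomposition $M_{\R}=V_1\oplus\cdots\oplus V_d$ given by the real places of $F$,
the space $V_1$ has signature $(2,m-2)$.
\end{itemize}
Then $V_1$ defines a subdomain $\DF$ of $\DL$, and
$\tr(aQ(x))=-(ax,x)/2$ defines an $F$-valued quadratic form $Q$.
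When $F\neq\Q$, the arithmetic quotients of $\DF$ are compact.
In this case Bruinier \cite{Br} constructed Borcherds products $\Psi_{M/F}(P)$ on $\DF$,
whose inputs $P$ are formal polar parts indexed by totally positive elements of $F$
(\S\ref{ssec:Bruinier}).
For a form $g=\sum c_\mu(n)q^n\emu$ of type $\rho_M$ we put
\begin{equation*}
\tr^{*}g=\sum_{\mu\in M^{\vee}/M}\ \sum_{\substack{t\in Q(\mu)+\dd^{-1}\\ t\gg0}}
c_\mu(-\tr t)\,q^{-t}\emu .
\end{equation*}
When $F=\Q$, we read $\Psi_{M/F}(\tr^*g)$ as $\Psi_M(g)$.

\begin{theorem}\label{main}
Let $M\subset L$ be a sublattice with real multiplication by $F$.
\begin{enumerate}
\item For every Borcherds product $\Psi_L(f)$ we have
\begin{equation*}
\Psi_L(f)||_{\DF}=\Psi_{M/F}\bigl(\tr^{*}\langle f{\pull},\Theta_K\rangle\bigr).
\end{equation*}
\item Let $F=\Q$. There is a finite-index sublattice $L_0$ of $L$ such that
every Borcherds product $\Psi_M(g)$, where $g$ has integral Fourier coefficients,
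is the quasi-pullback of a Borcherds product for $L_0$.
\item Let $F\neq\Q$. In the group of all Borcherds products $\Psi_{M/F}(P)$,
the quasi-pullbacks of Borcherds products for finite-index sublattices of $L$
form a subgroup of finite index.
\end{enumerate}
\end{theorem}

For $F=\Q$, assertion (1) is the theorem of Ma and Zemel.
The remaining special subvarieties of positive dimension are ball quotients,
and the theorem passes to them by restriction (Remark \ref{rmk:ball}).
The converse fails in general if sublattices are not allowed (Example \ref{ex:E8}).

Assertions (1) and (2) are short deductions from Equation \eqref{eqn:Ma}, and the main result is (3).
Bruinier obtained his forms from a regularized theta integral in $d$ variables and its spectral expansion.
By (3), a fixed power of each of them extends to a classical Borcherds product on $\DL$.
We do not know whether the index in (3) is always $1$, and we give no bound for it.

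To prove (3), we consider special divisors on $\DF$ modulo the divisors of quasi-pullbacks.
Their generating series is a formal Fourier series over $F$ which is modular on the diagonal.
From this we derive a recursion for its coefficients.
With complex coefficients, the recursion shows that the series converges to a Hilbert cusp form.
With coefficients in $\Q/\Z$, it shows that the special divisors span a finitely generated group.

The passage from Borcherds products to modularity is that of \cite{Bo99}.
Restriction to modular curves was used by Poor and Yuen \cite{PY} to find relations among Fourier coefficients.
Automatic convergence theorems for other formal series were proved by
Bruinier and Westerholt-Raum \cite{BR} and by Pollack \cite{Po},
from whom we take the idea of iterating a quantitative Sturm bound.
Diagonal restriction also underlies the evaluation of Borcherds products at big CM points \cite{BKY}.

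\section{Weil representations and Borcherds products}

\subsection{Classical Borcherds products}\label{ssec:classical}

We use the conventions of \cite{Bo98} and \cite{Ma19}, and write $e(z)=\exp(2\pi iz)$ and $q^n=e(n\tau)$.
For an even lattice $N$, the Weil representation $\rho_N$ of $\Mp(\Z)$ has a basis $\emu$
indexed by $A_N=N^{\vee}/N$. Its dual is $\rho_{N(-1)}$.

Let $N$ have signature $(2,b)$. We write $\MF(N)$ for the space of weakly holomorphic forms
$f=\sum c_\mu(n)q^n\emu$ of weight $1-b/2$ and type $\rho_N$. They satisfy $c_\mu(n)=c_{-\mu}(n)$.
The terms with $n\leq0$ form the \textit{principal part}.
If it is integral and $c_0(0)$ is even, the Borcherds product $\Psi_N(f)$ is defined.
It has weight $c_0(0)/2$, a unitary character, and divisor
\begin{equation*}
Z(f)=\sum_{\substack{x\in N^{\vee}/\pm1\\ (x,x)<0}}c_{x+N}((x,x)/2)\,x^{\perp}.
\end{equation*}

For $N'\subset N$ of finite index, $f{\uparrow_N^{N'}}\in\MF(N')$ has $\mu$-component
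$f_{\mu+N}$ if $\mu\in N^{\vee}/N'$, and $0$ otherwise.
This operation changes neither $Z(f)$, $c_0(0)$ nor the Borcherds product.
For $N=M\oplus K(-1)$, the form $\langle f,\Theta_K\rangle\in\MF(M)$ has the coefficients
\begin{equation}\label{eqn:contraction}
c^{M}_\mu(n)=\sum_{v\in K(-1)^{\vee}}c_{(\mu,v)}\bigl(n+(v,v)/2\bigr).
\end{equation}
Equation \eqref{eqn:Ma} holds for every $M$ of signature $(2,b')$ with $b'\geq1$, by \cite{Ma19} and \cite{Ze}.
(If $M$ is not primitive, pass to $L'$ first.)

We need three further facts. Put $k=1+b/2$, let $\nu\geq0$ be an integer,
and let $W_\nu(N)$ be $\Delta^{-\nu}$ times the space of holomorphic modular forms
of weight $k+12\nu$ and type $\rho_{N(-1)}$.
\begin{itemize}
\item[(F1)] A finite sum $\sum_\mu\sum_{n\leq\nu}c_\mu(n)q^n\emu$, with $n\in(\mu,\mu)/2+\Z$ and $c_\mu=c_{-\mu}$,
is the part of order $\leq\nu$ of a form in $\MF(N)$ if and only if
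$\sum c_\mu(n)a_\mu(-n)=0$ for all $\sum a_\mu(n)q^n\emu\in W_\nu(N)$.
This is Theorem 3.1 of \cite{Bo99}, applied after division by $\Delta^{\nu}$.
\item[(F2)] The space $W_\nu(N)$ has a basis with integral Fourier coefficients (\cite{McG}).
\item[(F3)] If $\gamma\in\Mp(\Z)$ has lower left entry $c$, each nonzero matrix entry of
$\rho_{N(-1)}(\gamma)$ is a root of unity times $|cA_N|^{-1/2}$ (\cite{Sch}, \cite{Str}).
\end{itemize}

\subsection{The Weil representation over $F$}

From now on $M$ has real multiplication by $F$. We put
\begin{equation*}
V=M_{\Q},\qquad k=dm/2.
\end{equation*}
The letter $N$ will denote a finite-index sublattice of $M$, not necessarily stable under $\OO$.
Forms in $\MF(N)$ have weight $2-k$.

Let $\Sch_N$ be the space of even functions $A_N\to\C$,
regarded as functions on $V$ supported on $N^{\vee}$, and let $\Sch=\bigcup_N\Sch_N$.
For a subring $R\subset\C$ we write $\Sch_N(R)$ and $\Sch(R)$ for the $R$-valued functions.
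If $H=\sum H_\mu\emu$ and $\varphi\in\Sch_N$, we put $H[\varphi]=\sum_\mu\varphi(\mu)H_\mu$.

Let $\Mp(F)$ be the group of pairs $(\gamma,\phi)$, where $\gamma\in{\rm SL}_2(F)$ and
$\phi$ is a holomorphic square root of $\prod_i(c_i\tau_i+d_i)$ on $\HH^d$.
It acts on functions on $\HH^d$ by $H|\gamma=\phi^{-m}H(\gamma\tau)$.
Let $\Mp(\OO)$ be the inverse image of ${\rm SL}_2(\OO)$.
We map $\Mp(\Z)$ to $\Mp(\OO)$ by $(\gamma,\phi)\mapsto(\gamma,\prod_i\phi(\tau_i))$.
Restriction to the diagonal $\HH\subset\HH^d$ then intertwines the above action
with the usual action in weight $k$.
The group $\Mp(F)$ is generated by the standard element $S\in\Mp(\Z)$ and the elements
\begin{equation*}
T_\beta=\left(\begin{pmatrix}1&\beta\\0&1\end{pmatrix},1\right),\qquad
D_u=\left(\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},\phi\right),\quad \phi^2=\Nm(u)^{-1}.
\end{equation*}
For a positive rational number $u$ we take $\phi>0$ in $D_u$ unless stated otherwise.

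The finite part of the adelic Weil representation gives a right action
$\varphi\mapsto\varphi|\gamma$ of $\Mp(F)$ on $\Sch$, the one for which the Siegel theta function
is equivariant (\cite{We}; see \S3.2 and \S3.3 of \cite{Br}). It has the following standard properties.
\begin{itemize}
\item[(W1)] $(\varphi|T_\beta)(x)=e(\tr\beta Q(x))\varphi(x)$ and
$(\varphi|D_u)(x)=\phi^{-m}\varphi(u^{-1}x)$, for either choice of $\phi$.
\item[(W2)] $\Mp(\Z)$ acts on each $\Sch_N$ by the transpose of $\rho_{N(-1)}$.
Thus $H[\varphi]|\gamma=H[\varphi|\gamma]$ if $H$ has weight $k$ and type $\rho_{N(-1)}$.
\item[(W3)] $\Mp(\OO)$ preserves $\Sch_M$ and acts on it through a finite group.
\end{itemize}
By (W1) and (W2), the action preserves $\Sch(\Qb)$.

By a \textit{Hilbert cusp form for $M$} we mean a holomorphic function
\begin{equation*}
H=\sum_{\mu\in A_M}\sum_{t\gg0}a_\mu(t)\,e(\tr t\tau)\,\emu,\qquad a_\mu=a_{-\mu},
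\end{equation*}
on $\HH^d$ which vanishes at all cusps and satisfies $H[\varphi]|\gamma=H[\varphi|\gamma]$
for $\varphi\in\Sch_M$ and $\gamma\in\Mp(\OO)$.
These are the cusp forms of parallel weight $m/2$ considered in \cite{Br}.

\subsection{Borcherds products over $F$}\label{ssec:Bruinier}

Let $F\neq\Q$. A \textit{polar part} for $M$ is a finite formal sum
\begin{equation*}
P=\sum_{\mu\in A_M}\ \sum_{\substack{t\in Q(\mu)+\dd^{-1}\\ t\gg0}}c_\mu(-t)q^{-t}\emu,
\qquad c_\mu(-t)=c_{-\mu}(-t)\in\Z .
\end{equation*}
It defines the divisor
\begin{equation*}
Z(P)=\sum_{\substack{x\in M^{\vee}/\pm1\\ Q(x)\gg0}}c_{x+M}(-Q(x))\,(x^{\perp}\cap\DF).
\end{equation*}
We call $P$ \textit{weakly holomorphic} if $\sum c_\mu(-t)a_\mu(t)=0$ for every Hilbert cusp form for $M$.
Such $P$ correspond to the weakly holomorphic Whittaker forms of \S4 of \cite{Br}.

For weakly holomorphic $P$, the main theorem of \cite{Br} provides a meromorphic modular form
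$\Psi_{M/F}(P)$ on $\DF$ with divisor $Z(P)$.
It has rational weight and a unitary multiplier system,
for a finite-index subgroup of the group of $\OO$-linear isometries of $M$.
(Bruinier counts $x$ and $-x$ separately. We take the square root of his form,
which exists because $\DF$ is simply connected.)

\begin{lemma}\label{lem:unique}
Let $F\neq\Q$. A nonzero meromorphic modular form on $\DF$ with unitary multiplier system
is determined by its divisor up to a constant.
\end{lemma}

\begin{proof}
Since $V_2$ is definite, $Q$ is anisotropic, so the arithmetic quotients of $\DF$ are compact.
Let $\Psi$ be the ratio of two forms with the same divisor, and let $\kappa$ be its weight.
The logarithm of the Petersson norm of $\Psi$ is smooth and invariant,
and its Levi form is $-\kappa$ times a K\"ahler form.
As it attains both a maximum and a minimum, $\kappa=0$.
Then $|\Psi|$ attains a maximum, so $\Psi$ is constant.
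\end{proof}

\section{Quasi-pullbacks}

\subsection{The formula}

Write $x\in V$ as $x_1+\cdots+x_d$ with $x_i\in V_i$. If $x\neq0$, all $x_i$ are nonzero.
Hence a rational quadratic divisor of $\DL$ contains $\DF$ only if it contains $\DM$, and so
\begin{equation}\label{eqn:two steps}
\Psi_L(f)||_{\DF}=(\Psi_L(f)||_{\DM})|_{\DF}.
\end{equation}
On $\DF$ the linear form $(\cdot,x)$ equals $(\cdot,x_1)$.
For $x\ne0$ it vanishes somewhere exactly when $(x_1,x_1)<0$, and then its zero divisor is reduced.
Since $V_2,\dots,V_d$ are negative-definite, this condition means $Q(x)\gg0$.
For $g=\sum c_\mu(n)q^n\emu\in\MF(N)$ with integral principal part we therefore have
\begin{equation}\label{eqn:restricted divisor}
Z(g)|_{\DF}=\sum_{\substack{x\in N^{\vee}/\pm1\\ Q(x)\gg0}}c_{x+N}(-\tr Q(x))\,(x^{\perp}\cap\DF).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (1)]
We may assume $F\neq\Q$. Put $g=\langle f{\pull},\Theta_K\rangle$.
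If $H$ is a Hilbert cusp form for $M$, then $\sum_\mu g_\mu(\tau)H_\mu(\tau,\dots,\tau)$
is a weakly holomorphic form of weight $2$ for ${\rm SL}_2(\Z)$ by (W2).
Its constant term $\sum c_\mu(-\tr t)a_\mu(t)$ vanishes by the residue theorem.
Hence $\tr^*g$ is weakly holomorphic.
By Equations \eqref{eqn:Ma} and \eqref{eqn:two steps}, the quasi-pullback is $\Psi_M(g)|_{\DF}$.
Its divisor is $Z(\tr^*g)$ by Equation \eqref{eqn:restricted divisor}, so Lemma \ref{lem:unique} applies.
\end{proof}

\begin{remark}\label{rmk:ball}
Suppose that the action of $F$ on $V$ extends to a CM quadratic extension $E$ of $F$,
with $(ax,y)=(x,\bar ay)$.
An eigenspace of $E$ in $V_1\otimes\C$ cuts out a complex ball in $\DF$.
This eigenspace and its conjugate span $V_1\otimes\C$,
so Equation \eqref{eqn:two steps} also holds for the ball.
Borcherds products on the ball are defined by restriction from $\DF$ (see \cite{Ho} for $F=\Q$).
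Theorem \ref{main} thus carries over to them.
By Zarhin's description of Hodge groups of $K3$ type (\cite{Za}; see also \cite{Fi}),
every special subvariety of positive dimension in an arithmetic quotient of $\DL$
is the image of some $\DF$ or of such a ball.
\end{remark}

\subsection{The converse in the rational case}

We construct a right inverse of the $\Theta$-contraction.
This is a variant of the embedding trick in Lemma 8.1 of \cite{Bo98}.

\begin{proposition}\label{prop:section}
There are a finite-index sublattice $K_0\subset K$ and an integer $\nu\geq0$, depending only on $K$,
with the following property.
Let $g\in\MF(N)$ have integral coefficients $c_\mu(n)$ for $n\leq\nu$, with $c_0(0)$ even.
Then $\Psi_N(g)$ is the quasi-pullback of a Borcherds product for $N\oplus K_0(-1)$.
\end{proposition}

\begin{proof}
Let $\vartheta(z)=\vartheta(\tau,z)$ be the odd Jacobi theta function.
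The functions $(\vartheta(2z)/\vartheta(z))^2$ and $\vartheta(3z)/\vartheta(z)$ are weak Jacobi forms
of weight $0$ and indices $3$ and $4$ with integral coefficients (\S1 of \cite{Gr}). Hence
\begin{equation*}
\xi=7\left(\frac{\vartheta(4z)}{\vartheta(2z)}\right)^2-\left(\frac{\vartheta(3z)}{\vartheta(z)}\right)^3
\end{equation*}
is such a form of index $12$, and $\xi(\tau,0)=28-27=1$.

Scaling an orthogonal basis of $K_{\Q}$, we find a finite-index sublattice
$K_0=\bigoplus_i\langle24m_i\rangle$ of $K$.
The theta decomposition of $\xi^{m_i}$ gives a weakly holomorphic form $h_i$
of weight $-1/2$ and type $\rho_{\langle-24m_i\rangle}$ with integral coefficients.
Put $h=\bigotimes_ih_i$. Setting $z=0$ shows that $\langle h,\Theta_{K_0}\rangle=1$.

Let $\nu$ bound the order of the pole of $h$.
Then $f=g\otimes h$ has integral principal part, and $\langle f,\Theta_{K_0}\rangle=g$.
In Equation \eqref{eqn:contraction} with $\mu=0$ and $n=0$, the vectors $v$ and $-v$ contribute equally.
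So the coefficient $c_0(0)$ of $f$ is even, and Equation \eqref{eqn:Ma} gives the assertion.
\end{proof}

Taking $N=M$ and $L_0=M\oplus K_0(-1)$, we obtain Theorem \ref{main} (2).

\subsection{Examples}

Let $\Phi_{12}$ be the Borcherds product of $1/\Delta$ for $II_{2,26}$.

\begin{example}\label{ex:E8}
Let $M=II_{2,26}$ and $L=M\oplus E_8(-1)$. The contraction is multiplication by $E_4$.
Since $E_4$ has a zero in $\HH$, no nonzero multiple of $1/\Delta$ is in its image.
A form $g\in\MF(M)$ is determined by $Z(g)$,
so no positive power of $\Phi_{12}$ is the quasi-pullback of a Borcherds product for $L$.
By Theorem \ref{main} (2), $\Phi_{12}$ itself is one for a sublattice of $L$.
\end{example}

\begin{example}
Let $F=\Q(\sqrt3)$.
The ring $\Z[\zeta_{12}]$ with the form $\tr_{\Q(\zeta_{12})/\Q}(x\bar y/\sqrt{12})$
is an even unimodular lattice of signature $(2,2)$.
The lattice $E_8$ has an isometry whose eigenvalues are primitive $12$th roots of unity.
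Hence $M=L=\Z[\zeta_{12}]\oplus E_8(-1)^{\oplus3}\simeq II_{2,26}$
has real multiplication by $F$, with $m=14$.
By Theorem \ref{main} (1), $\Phi_{12}$ restricts to the Borcherds product of
\begin{equation*}
P=q^{-1/2}+q^{-(3+\sqrt3)/6}+q^{-(3-\sqrt3)/6}.
\end{equation*}
This is a holomorphic form of weight $12$ on a compact quotient of dimension $12$.
\end{example}

\section{The converse over totally real fields}

Throughout this section $F\neq\Q$, and $\nu$ is the integer of Proposition \ref{prop:section}.
In \S\ref{ssec:classes} we define the group of divisor classes to be studied.
The recursion is prepared in \S\ref{ssec:lemmas} and set up in \S\ref{ssec:recursion}.
We apply it with complex coefficients in \S\ref{ssec:complex}
and with torsion coefficients in \S\ref{ssec:torsion}, where the proof of Theorem \ref{main} is completed.

\subsection{Divisor classes}\label{ssec:classes}

Let $\mathcal{R}$ be the set of divisors $Z(g)|_{\DF}$,
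where $N$ is arbitrary and $g\in\MF(N)$ has integral coefficients $c_\mu(n)$ for $n\leq\nu$.
This is a group, since two forms can be pulled back to a common sublattice.
For the same reason it does not change if $M$ is replaced by a multiple $jM$.
Let $\mathcal{C}$ be the group of all locally finite divisors on $\DF$ modulo $\mathcal{R}$.
For $t\gg0$ and $\varphi\in\Sch(\Z)$ we put
\begin{equation*}
Z(t,\varphi)=\sum_{\substack{x\in V/\pm1\\ Q(x)=t}}\varphi(x)\,(x^{\perp}\cap\DF).
\end{equation*}

Let $\ell$ be a homomorphism from $\mathcal{C}$ to $\C$ (the \textit{complex case})
or to $\Q/\Z$ (the \textit{torsion case}). We set
\begin{equation*}
a(t,\varphi)=\ell(Z(t,\varphi)),\qquad
\alpha(n,\varphi)=\sum_{\substack{t\gg0\\ \tr t=n}}a(t,\varphi)\quad(n\in\Q).
\end{equation*}
The last sum is finite, and it is zero for $n\leq0$.
In the complex case we extend $a$ and $\alpha$ linearly to $\varphi\in\Sch$.
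In the torsion case we choose a prime $p$ and a valuation ring $\oo\subset\Qb$ above $p$, and tensor with $\oo$.
Then $a$ and $\alpha$ are defined for $\varphi\in\Sch(\oo)$ and take values in $\Qb/\oo$.

In both cases $a(t,\varphi)$ depends only on the values of $\varphi$ on $Q^{-1}(t)$,
as one sees by decomposing a function along its level sets.
Since also $(ux)^{\perp}=x^{\perp}$ on $\DF$, we have
\begin{equation}\label{eqn:symmetry}
a(t,\varphi|T_\beta)=e(\tr\beta t)\,a(t,\varphi),\qquad
a(u^2t,\varphi(u^{-1}\cdot))=a(t,\varphi)
\end{equation}
for $\beta\in F$ and $u\in F^{\times}$.

\begin{lemma}\label{lem:diagonal}
For every $N$ there is a form $H\in W_\nu(N)$ with the following property.
\begin{enumerate}
\item In the complex case, $H[\varphi]=\sum_n\alpha(n,\varphi)q^n$ for $\varphi\in\Sch_N$.
\item In the torsion case, $H$ has rational coefficients with bounded denominators,
and $H[\varphi]\equiv\sum_n\alpha(n,\varphi)q^n$ modulo $\oo$ for $\varphi\in\Sch_N(\oo)$.
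\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_r$ be a basis of $W_\nu(N)$ as in (F2).
Let $\mathcal{P}$ be the group of finitely supported families $(\varphi_n)$ in $\Sch_N(\Z)$,
indexed by the rational numbers $n\geq-\nu$.
Define $\pi\colon\mathcal{P}\to\Z^r$ and $z\colon\mathcal{P}\to\mathcal{C}$ by
\begin{equation*}
\pi_i=\sum_n\bigl(\text{coefficient of $q^n$ in $H_i[\varphi_n]$}\bigr),\qquad
z=\sum_{t\gg0}Z(t,\varphi_{\tr t}).
\end{equation*}
The values $\varphi_n(\mu)$ with $n\notin-(\mu,\mu)/2+\Z$ affect neither map.
If $(\varphi_n)\in\ker\pi$, we discard these values.
Then (F1) gives $g\in\MF(N)$ with $c_\mu(-n)=\varphi_n(\mu)$ for $n\geq-\nu$,
and $z((\varphi_n))=0$ by Equation \eqref{eqn:restricted divisor}.

Thus $\ell\circ z$ factors through $\pi(\mathcal{P})\subset\Z^r$.
As the target of $\ell$ is divisible, $\ell\circ z=\sum_i\lambda_i\pi_i$ with $\lambda_i$ in that target.
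Take $H=\sum_i\lambda_iH_i$, after lifting the $\lambda_i$ to $\Q$ in the torsion case.
\end{proof}

\subsection{Three lemmas}\label{ssec:lemmas}

The first two lemmas are forms of Sturm's bound \cite{Stu} which do not depend on the level.
Modular forms in them are scalar-valued of weight $k$, for an arbitrary finite-index subgroup of $\Mp(\Z)$.
We write $c(n,h)$ for the coefficient of $q^n$ in $h$.

\begin{lemma}\label{lem:Sturm complex}
There are constants $n_0$ and $C$, depending only on $k$, such that every cusp form $h$ satisfies
\begin{equation*}
\sup_{n>0}\frac{|c(n,h)|}{n^{k/2}}\leq
C\max_{\gamma\in\Mp(\Z)}\sum_{0<n\leq n_0}\frac{|c(n,h|\gamma)|}{n^{k/2}}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\|h\|=\max y^{k/2}|h(\tau)|$, where $y={\rm Im}\,\tau$.
Integration along $y=1/n$ bounds the left side by $e^{2\pi}\|h\|$.
To bound $\|h\|$ we may replace $h$ by $h|\gamma$,
and so assume that the maximum is attained at a point $\tau_0$ with $y_0\geq1/2$.

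Fix a Schwartz function $\chi$ on $\R$ whose transform $\hat\chi(v)=\int\chi(x)e(vx)dx$
is supported in $[-1,1]$ and satisfies $|\hat\chi|\leq\hat\chi(0)=1$. Then
\begin{equation*}
\int h(\tau_0+x/n_0)\chi(x)dx=\sum_{0<n\leq n_0}\hat\chi(n/n_0)\,c(n,h)\,e(n\tau_0).
\end{equation*}
Cauchy's estimate on discs of radius $1/4$ gives $|h'|\leq2^{2+k/2}|h(\tau_0)|$ on the line $y=y_0$.
If $n_0\geq2^{3+k/2}\int|x\chi(x)|dx$, the integral therefore differs from $h(\tau_0)$
by at most $|h(\tau_0)|/2$. Hence
\begin{equation*}
\|h\|\leq2\sum_{0<n\leq n_0}|c(n,h)|\,y_0^{k/2}e^{-2\pi ny_0}.
\end{equation*}
Finally, $(ny_0)^{k/2}e^{-2\pi ny_0}$ is bounded in terms of $k$.
\end{proof}

\begin{lemma}\label{lem:Sturm p}
Let $h$ be weakly holomorphic, and suppose that the forms $h|\gamma$, $\gamma\in\Mp(\Z)$,
have coefficients in a number field with bounded denominators.
If $c(n,h|\gamma)\in\oo$ for all $\gamma$ and all $n\leq k/12$, then $c(n,h)\in\oo$ for all $n$.
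\end{lemma}

\begin{proof}
Suppose not, and let $h_1,\dots,h_r$ be the distinct forms $h|\gamma$.
After multiplication by a nonunit of $\oo$, they all have coefficients in $\oo$,
and their reductions $\bar h_i$ modulo the maximal ideal are not all zero.
Each $\bar h_i$ has order $>k/12$ in $q$.

An elementary symmetric function of positive degree in the $h_i^{24}/\Delta^{2k}$
is a polynomial in the $j$-invariant with coefficients in $\oo$.
Its reduction has positive order in $q$, so it is zero.
Thus $\prod_i(Y-\bar h_i^{24}/\bar\Delta^{2k})=Y^r$. All $\bar h_i$ then vanish, a contradiction.
\end{proof}

The third lemma recovers a function from its sums over residue classes
whose moduli are smaller than its support.

\begin{lemma}\label{lem:interpolation}
For $\varepsilon>0$ there are constants $Y_0$ and $C$, depending only on $\varepsilon$ and $d$,
with the following property.
Let $Y\geq Y_0$, let $p$ be a prime,
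and let $b$ be a function from $\Z^d$ to an abelian group, supported in $[-Y,Y]^d$.
Then each value of $b$ is a sum of at most $e^{C\sqrt Y}$ terms
\begin{equation}\label{eqn:class sum}
\pm\sum_{t\in t_1+s^2\Z^d}b(t),\qquad t_1\in\Z^d,\quad s^2\leq\varepsilon Y,\quad p\nmid s.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $R\geq6/\varepsilon$.
List the integral points of $[-R,R]^d$ as $v_1,\dots,v_J$,
so that some linear form $\omega\colon\Z^d\to\Z$ is strictly increasing on them.
Choose integers $s_1<\cdots<s_J$ prime to $p$ in the interval
$(\sqrt{\varepsilon Y}-2J,\sqrt{\varepsilon Y}]$, and put $r_j=s_j^2$.
For $Y$ large, independently of $p$, we have
\begin{equation*}
r_j\geq\varepsilon Y/2,\qquad r_{j+1}-r_j\geq\sqrt{\varepsilon Y},\qquad JR(r_J-r_1)\leq Y/2.
\end{equation*}
We work with Laurent polynomials in $x=(x_1,\dots,x_d)$. Put
\begin{equation*}
G=\sum_tb(t)x^t,\qquad \Pi=\det\bigl(x^{(r_j-r_1)v_i}\bigr)_{i,j}.
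\end{equation*}

We first recover $\Pi G$. Let $\Pi_1,\dots,\Pi_J$ be the cofactors along the row with $v_i=0$.
Then $\sum_j\Pi_jx^{r_jv_i}$ equals $\Pi$ if $v_i=0$, and $0$ otherwise. Hence
\begin{equation*}
\Pi G=\sum_j\Pi_jG\sum_{i}x^{r_jv_i}.
\end{equation*}
All exponents of $\Pi G$ and $\Pi_jG$ lie in the cube $[-3Y/2,3Y/2]^d$.
If $v\in\Z^d$ is not one of the $v_i$, some coordinate of $r_jv$ exceeds $3Y$ in absolute value,
so $x^{r_jv}\Pi_jG$ has no exponent in that cube.
To compute a coefficient in the cube we may thus extend the inner sum to all $v\in\Z^d$.
It follows that each nonzero coefficient of $\Pi G$ is a sum of $J!$ terms \eqref{eqn:class sum}.

Next we divide by $\Pi$.
In the expansion of the determinant, exchanging an inverted pair of a permutation
raises the value of $\omega$ on the exponent by at least $\sqrt{\varepsilon Y}$.
So $\Pi=x^{v}(1-\Xi)$, where $x^v$ is the diagonal term and $\Xi$ is a sum of $J!-1$ signed monomials
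whose exponents have $\omega\leq-\sqrt{\varepsilon Y}$. For every $l\geq1$,
\begin{equation*}
G=x^{-v}(1+\Xi+\cdots+\Xi^{l-1})\,\Pi G+\Xi^{l}G.
\end{equation*}
Since $\omega=O(Y)$ on $[-Y,Y]^d$, there is $l=O(\sqrt Y)$
such that $\Xi^lG$ has no exponent in $[-Y,Y]^d$.
Each coefficient of $G$ is then a signed sum of at most $(J!)^l$ coefficients of $\Pi G$.
\end{proof}

\subsection{The recursion}\label{ssec:recursion}

We fix some data which are independent of $\ell$ and $p$.
Let $\mathcal{B}\subset\Mp(F)$ be the upper triangular subgroup.
As the class number of $F$ is finite, there are finitely many elements $g_1=1,g_2,\dots$ with
\begin{equation*}
\Mp(F)=\bigcup_i\Mp(\OO)\,g_i\,\mathcal{B}.
\end{equation*}
Let $a_0$ be a natural number such that the entries of the $g_i$ lie in $a_0^{-1}\OO$.
Let $\Sigma$ be the set of functions $\varphi|\gamma g_i$,
where $\varphi$ runs over a $\Z$-basis of $\Sch_M(\Z)$ and $\gamma\in\Mp(\OO)$.
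By (W3) it is a finite subset of $\Sch(\Qb)$.
Choose a multiple $N_0$ of $M$ with $\Sigma\subset\Sch_{N_0}$, and put $w=|A_{N_0}|$.
We enlarge the constant $n_0$ of Lemma \ref{lem:Sturm complex} so that
\begin{equation*}
n_0\geq k/12+w^2.
\end{equation*}

Let $\Lambda$ be a fractional ideal containing $\dd^{-1}$ and $Q(N_0^{\vee})$,
and let $\Lambda_+$ be its set of totally positive elements.
For $t\gg0$ we write $|t|=\Nm(t)^{1/d}$, so that $|t|\leq\tr t$.
The units acting trivially on $A_{N_0}$ form a finite-index subgroup $U$ of $\OO^{\times}$, and
\begin{equation}\label{eqn:units}
Z(u^2t,\varphi)=Z(t,\varphi)\qquad(u\in U,\ \varphi\in\Sch_{N_0}(\Z)).
\end{equation}
By Dirichlet's unit theorem there is a constant $C_1$ such that
every $U^2$-orbit in $\Lambda_+$ contains an element with $\tr t\leq C_1|t|$.
In particular, only finitely many orbits have $|t|$ below a given bound.

For $\varphi\in\Sch_{N_0}$, a natural number $s$ and $\beta\in\OO$, we put
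$\varphi_{s,\beta}=\varphi|D_{1/s}T_\beta$. Explicitly,
\begin{equation*}
\varphi_{s,\beta}(x)=s^{-k}e(\tr\beta Q(x))\,\varphi(sx),
\end{equation*}
which lies in $\Sch_{sN_0}$. We say that $s$ is \textit{$X$-small} if $a_0^4n_0s^2\leq X/2$.

The recursion has two halves.
The first expresses $a(t,\varphi)$ with $|t|\leq X$ through the modular forms attached to the $\varphi_{s,\beta}$.
The second shows that the initial coefficients of these forms, at all cusps, involve only $|t|\leq X/2$.

\begin{lemma}\label{lem:first half}
There are constants $X_0\geq1$ and $C_2$, independent of $\ell$ and $p$, with the following property.
Let $X\geq X_0$, let $t_0\in\Lambda_+$ satisfy $|t_0|\leq X$,
and let $\varphi\in\Sch_{N_0}$ (with values in $\oo$ in the torsion case).
Then $a(t_0,\varphi)$ is a sum of at most $e^{C_2\sqrt X}$ terms
\begin{equation*}
\zeta\,s^{k-2d}\,\alpha(n/s^2,\varphi_{s,\beta}),
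\end{equation*}
where $\zeta$ is a root of unity, $0<n\leq C_1X$, $\beta\in\OO$, and $s$ is $X$-small.
In the torsion case, $s$ can be taken prime to $p$.
\end{lemma}

\begin{proof}
By Equation \eqref{eqn:units} we may assume that $n=\tr t_0\leq C_1X$.
Identify $\Lambda$ with $\Z^d$.
Put $b(t)=a(t,\varphi)$ if $t\in\Lambda_+$ has trace $n$, and $b(t)=0$ otherwise.
This function is supported in $[-Y,Y]^d$, where $Y$ is a fixed multiple of $X$.
Apply Lemma \ref{lem:interpolation} with a fixed $\varepsilon$
for which $s^2\leq\varepsilon Y$ means that $s$ is $X$-small.
(In the complex case take $p=2$.)

It remains to rewrite the sums \eqref{eqn:class sum}. Equation \eqref{eqn:symmetry} gives
\begin{equation*}
\alpha(n/s^2,\varphi_{s,\beta})=s^{-k}\sum_{t\in\Lambda}e(\tr(\beta t)/s^2)\,b(t).
\end{equation*}
The trace dual $\Lambda^*$ of $\Lambda$ is contained in $\OO$. By orthogonality of characters,
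\begin{equation*}
\sum_{t\in t_1+s^2\Lambda}b(t)=
s^{k-2d}\sum_{\beta\in\Lambda^*/s^2\Lambda^*}e(-\tr(\beta t_1)/s^2)\,\alpha(n/s^2,\varphi_{s,\beta}).
\end{equation*}
This is valid in the torsion case too, since $s$ is then a unit of $\oo$.
The last sum has $s^{2d}=O(X^d)$ terms.
\end{proof}

\begin{lemma}\label{lem:second half}
Let $\varphi\in\Sigma$, $s\geq1$, $\beta\in\OO$ and $\gamma\in\Mp(\Z)$.
Let $\psi=\lambda\varphi_{s,\beta}|\gamma$ for a scalar $\lambda$,
and in the torsion case assume that $\psi$ has values in $\oo$.
Then there are $\varphi'\in\Sigma$, a nonzero $u\in a_0^{-2}\OO$ and roots of unity $\zeta_t$ such that
\begin{equation}\label{eqn:low}
\alpha(n,\psi)=\sum_{\substack{t\in\Lambda_+\\ \tr(u^2t)=s^2n}}
\zeta_t\,a\bigl(t,\ \lambda s^{-k}|\Nm u|^{m/2}\varphi'\bigr)
\end{equation}
for all $n$. In the torsion case the function on the right has values in $\oo$.
If $s$ is $X$-small and $n\leq n_0$, every $t$ in this sum satisfies $|t|\leq X/2$.
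\end{lemma}

\begin{proof}
Write $\varphi=\varphi_0|\gamma_1g_i$ as in the definition of $\Sigma$, and decompose
\begin{equation*}
\gamma_1g_iD_{1/s}T_\beta\gamma=\gamma_2g_j\,\sigma,\qquad\gamma_2\in\Mp(\OO),\quad\sigma\in\mathcal{B}.
\end{equation*}
The entries of $\sigma$ lie in $a_0^{-2}s^{-1}\OO$. Write its upper left entry as $u/s$,
and put $\varphi'=\varphi_0|\gamma_2g_j$. Then $\psi=\lambda\varphi'|\sigma$. By (W1),
\begin{equation*}
\psi(x)=\zeta\,e(\tr\beta'Q(x))\cdot\lambda s^{-k}|\Nm u|^{m/2}\varphi'(su^{-1}x)
\end{equation*}
for a root of unity $\zeta$ and some $\beta'\in F$.
This proves the integrality assertion, and Equation \eqref{eqn:low} follows from \eqref{eqn:symmetry}.
Each $t$ in the sum satisfies
\begin{equation}\label{eqn:AMGM}
|\Nm u|^{2/d}\,|t|=|u^2t|\leq s^2n.
\end{equation}
Since $|\Nm u|\geq a_0^{-2d}$, we obtain $|t|\leq a_0^4s^2n$.
\end{proof}

\subsection{The complex case}\label{ssec:complex}

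\begin{proposition}\label{prop:torsion}
If $P$ is a weakly holomorphic polar part for $M$, the class of $Z(P)$ in $\mathcal{C}$ has finite order.
\end{proposition}

\begin{proof}
We must show that $\ell(Z(P))=0$ for every homomorphism $\ell\colon\mathcal{C}\to\C$.
Consider the formal series
\begin{equation*}
\Phi(\varphi)=\sum_{t\gg0}a(t,\varphi)\,e(\tr t\tau),\qquad\varphi\in\Sch .
\end{equation*}

We first prove convergence.
Let $B(X)$ be the maximum of $|a(t,\varphi)|$ over $\varphi\in\Sigma$ and $|t|\leq X$.
It is finite by Equation \eqref{eqn:units}.
Let $X\geq X_0$, $\varphi\in\Sigma$, $\beta\in\OO$ and $\gamma\in\Mp(\Z)$, and let $s$ be $X$-small.
By Equation \eqref{eqn:AMGM}, we have $s^{-k}|\Nm u|^{m/2}n^{-k/2}\leq|t|^{-k/2}$ in Equation \eqref{eqn:low}.
Hence
\begin{equation*}
\sum_{0<n\leq n_0}\frac{|\alpha(n,\varphi_{s,\beta}|\gamma)|}{n^{k/2}}
\leq B(X/2)\sum_{\substack{t\in\Lambda_+\\ \tr(u^2t)\leq s^2n_0}}|t|^{-k/2}
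=O\bigl(X^dB(X/2)\bigr).
\end{equation*}
Indeed, $|t|$ is bounded below on $\Lambda_+$,
and the $u^2t$ are distinct totally positive elements of $a_0^{-4}\Lambda$ of trace at most $X$.

By Lemma \ref{lem:diagonal} and (W2), $h=\sum_n\alpha(n,\varphi_{s,\beta})q^n$ is a cusp form of weight $k$
with $h|\gamma=\sum_n\alpha(n,\varphi_{s,\beta}|\gamma)q^n$.
Lemma \ref{lem:Sturm complex} now shows that each term in Lemma \ref{lem:first half}
is $O(X^{d+k/2}B(X/2))$. Therefore
\begin{equation*}
B(X)\leq e^{C_3\sqrt X}B(X/2)\qquad(X\geq X_0)
\end{equation*}
for a constant $C_3$. Iteration gives $B(X)\leq e^{4C_3\sqrt X}B(X_0)$.
As $|t|\leq\tr t$, the series $\Phi(\varphi)$ converges absolutely and locally uniformly on $\HH^d$
for $\varphi\in\Sch_M$.
The same argument applies to every multiple of $M$, so this holds for all $\varphi\in\Sch$.

Next we prove that
\begin{equation}\label{eqn:equivariance}
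\Phi(\varphi)|\gamma=\Phi(\varphi|\gamma)\qquad(\varphi\in\Sch,\ \gamma\in\Mp(F)).
\end{equation}
For $\gamma\in\mathcal{B}$ this follows from (W1) and Equation \eqref{eqn:symmetry}, so it remains to treat $\gamma=S$.
The difference $\Omega(\varphi)=\Phi(\varphi)|S-\Phi(\varphi|S)$ vanishes on the diagonal
for every $\varphi$, by Lemma \ref{lem:diagonal}.
For $u\in F^{\times}$ the element $SD_uS^{-1}$ lies in $\mathcal{B}$, whence
\begin{equation*}
\Omega(\varphi)|D_u=\Omega(\varphi|SD_uS^{-1}).
\end{equation*}
Thus $\Omega(\varphi)$ vanishes at $(u_1^2i,\dots,u_d^2i)$, where $u_1,\dots,u_d$ are the conjugates of $u$.
These points are dense in $(i\R_{>0})^d$.
A holomorphic function on $\HH^d$ which vanishes there is zero, so Equation \eqref{eqn:equivariance} holds.

In particular, no $\Phi(\varphi)|\gamma$ has a constant term.
So there is a Hilbert cusp form $H$ for $M$ with $H[\varphi]=\Phi(\varphi)$ for $\varphi\in\Sch_M$.
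If $a_\mu(t)$ are its coefficients, then $\ell(Z(P))=\sum c_\mu(-t)a_\mu(t)=0$.
\end{proof}

\subsection{The torsion case}\label{ssec:torsion}

Let $\mathcal{C}_0\subset\mathcal{C}$ be generated by the classes $Z(t,\varphi)$
with $\varphi\in\Sch_{N_0}(\Z)$ and $|t|\leq X_0$.
This group is finitely generated by Equation \eqref{eqn:units}.

\begin{proposition}\label{prop:fg}
The class of $Z(t,\varphi)$ lies in $\mathcal{C}_0$ for all $t\gg0$ and $\varphi\in\Sch_M(\Z)$.
\end{proposition}

\begin{proof}
It suffices to show that every homomorphism $\ell\colon\mathcal{C}\to\Q/\Z$
which vanishes on $\mathcal{C}_0$ vanishes on these classes.
This can be checked in $\Qb/\oo$, one prime $p$ at a time. Consider the assertion
\begin{itemize}
\item[$(I_X)$] $a(t,\varphi)=0$ whenever $|t|\leq X$ and
$\varphi\in\Sch(\oo)$ is a scalar multiple of an element of $\Sigma$.
\end{itemize}
It holds for $X=X_0$, and $\Sigma$ contains a basis of $\Sch_M(\Z)$.
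So it is enough to deduce $(I_X)$ from $(I_{X/2})$ for $X\geq X_0$.

Let $\varphi$ be as in $(I_X)$, let $\beta\in\OO$, and let $s$ be $X$-small and prime to $p$.
Take $H$ as in Lemma \ref{lem:diagonal} for $N=sN_0$, and put $h=H[\varphi_{s,\beta}]$.
By Lemma \ref{lem:first half}, we only need to prove that $h$ has coefficients in $\oo$.

The Weil representation may have denominators at $p$.
We compensate for them by the modular function
\begin{equation*}
E(\tau)=\bigl(\Delta(\tau)/\Delta(w\tau)\bigr)^{w}.
\end{equation*}
Let $\gamma\in\Mp(\Z)$ have lower left entry $c$, and put $\delta=w/\gcd(w,c)$. Then
\begin{equation*}
\Delta(w\tau)|_{12}\gamma=\delta^{-12}\Delta(w\tau/\delta^2+j/\delta)
\end{equation*}
for some integer $j$. Hence $E(\gamma\tau)=\delta^{12w}E_\gamma(\tau)$,
where $E_\gamma$ has cyclotomic integers as coefficients and order at least $-w^2$ in $q$.
By (W2),
\begin{equation}\label{eqn:hE}
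(hE)|\gamma=H[\psi]\cdot E_\gamma,\qquad\psi=\delta^{12w}\varphi_{s,\beta}|\gamma .
\end{equation}

We claim that $\psi$ has values in $\oo$.
As $p\nmid s$, the function $\varphi_{s,\beta}$ has values in $\oo$,
and the $p$-part of $A_N$ has order $p^{v}$, where $v={\rm ord}_p(w)$.
If $p\nmid\delta$, then $p^v$ divides $c$, so $|cA_N|$ is prime to $p$.
If $p\mid\delta$, then $p^v$ divides $\delta^{12w}$.
In either case $\delta^{12w}|cA_N|^{-1/2}\in\oo$, and the claim follows from (F3).

By Lemma \ref{lem:second half} and $(I_{X/2})$, we have $\alpha(n,\psi)=0$ for $n\leq n_0$.
So the coefficients of $H[\psi]$ with $n\leq n_0$ lie in $\oo$.
Since $n_0\geq k/12+w^2$, Equation \eqref{eqn:hE} shows that $hE$
satisfies the hypothesis of Lemma \ref{lem:Sturm p}.
Thus $hE$ has coefficients in $\oo$. So does $h$, because $E^{-1}\in\Z[[q]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
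The quasi-pullbacks in question form a group,
since two inputs can be pulled back to a common sublattice of $L$.
By Propositions \ref{prop:torsion} and \ref{prop:fg}, the homomorphism $P\mapsto Z(P)\in\mathcal{C}$
sends the group of weakly holomorphic polar parts into the torsion subgroup of $\mathcal{C}_0$, which is finite.
Hence $Z(P)\in\mathcal{R}$ for all $P$ in a subgroup of finite index.

The divisors in $\mathcal{R}$ coming from forms with even $c_0(0)$ make up a subgroup of index at most $2$.
So for all $P$ in a subgroup of finite index we have $Z(P)=Z(g)|_{\DF}$,
with $g\in\MF(N)$ as in Proposition \ref{prop:section} for some $N$.
Then $\Psi_{M/F}(P)=\Psi_N(g)|_{\DF}$ by Lemma \ref{lem:unique}.
By Proposition \ref{prop:section} and Equation \eqref{eqn:two steps},
this is the quasi-pullback of a Borcherds product for the finite-index sublattice $N\oplus K_0(-1)$ of $L$.
\end{proof}

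\begin{thebibliography}{99}

\bibitem{Bo95} R.~Borcherds, \textit{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}. Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Bo98} R.~Borcherds, \textit{Automorphic forms with singularities on Grassmannians}. Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Bo99} R.~Borcherds, \textit{The Gross--Kohnen--Zagier theorem in higher dimensions}. Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{BKPS} R.~Borcherds, L.~Katzarkov, T.~Pantev, N.~Shepherd-Barron, \textit{Families of $K3$ surfaces}. J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{Br} J.~H.~Bruinier, \textit{Regularized theta lifts for orthogonal groups over totally real fields}. J. Reine Angew. Math. \textbf{672} (2012), 177--222.

\bibitem{BKY} J.~H.~Bruinier, S.~Kudla, T.~Yang, \textit{Special values of Green functions at big CM points}. Int. Math. Res. Not. (2012), 1917--1967.

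\bibitem{BR} J.~H.~Bruinier, M.~Westerholt-Raum, \textit{Kudla's modularity conjecture and formal Fourier--Jacobi series}. Forum Math. Pi \textbf{3} (2015), e7.

\bibitem{Fi} A.~Fiori, \textit{Sub-Shimura varieties for type $O(2,n)$}. J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 979--990.

\bibitem{Gr} V.~Gritsenko, \textit{Elliptic genus of Calabi--Yau manifolds and Jacobi and Siegel modular forms}. St. Petersburg Math. J. \textbf{11} (2000), 781--804.

\bibitem{Ho} E.~Hofmann, \textit{Borcherds products on unitary groups}. Math. Ann. \textbf{358} (2014), 799--832.

\bibitem{Ma19} S.~Ma, \textit{Quasi-pullback of Borcherds products}. arXiv:1801.08333.

\bibitem{Ma20} S.~Ma, \textit{Algebra of Borcherds products}. arXiv:2007.09918.

\bibitem{Ma26} S.~Ma, \textit{Borcherds products approximating Gersten complex}. arXiv:2601.13643.

\bibitem{McG} W.~J.~McGraw, \textit{The rationality of vector valued modular forms associated with the Weil representation}. Math. Ann. \textbf{326} (2003), 105--122.

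\bibitem{Po} A.~Pollack, \textit{Automatic convergence for Siegel modular forms}. arXiv:2408.16392.

\bibitem{PY} C.~Poor, D.~S.~Yuen, \textit{Restriction of Siegel modular forms to modular curves}. Bull. Austral. Math. Soc. \textbf{65} (2002), 239--252.

\bibitem{Sch} N.~Scheithauer, \textit{The Weil representation of ${\rm SL}_2(\Z)$ and some applications}. Int. Math. Res. Not. (2009), 1488--1545.

\bibitem{Str} F.~Str\"omberg, \textit{Weil representations associated with finite quadratic modules}. Math. Z. \textbf{275} (2013), 509--527.

\bibitem{Stu} J.~Sturm, \textit{On the congruence of modular forms}. Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{We} A.~Weil, \textit{Sur certains groupes d'op\'erateurs unitaires}. Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Wi} B.~Williams, \textit{Higher pullbacks of modular forms on orthogonal groups}. arXiv:1910.11681.

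\bibitem{Za} Yu.~Zarhin, \textit{Hodge groups of $K3$ surfaces}. J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\bibitem{Ze} S.~Zemel, \textit{Seesaw identities and theta contractions with generalized theta functions, and restrictions of theta lifts}. arXiv:2009.06012.

\end{thebibliography}

\end{document}
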